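# Completely reducible convex sets are buildings: a proof by switching hemispheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a completely reducible convex subcomplex of a spherical building is the join of a thick spherical building and a sphere. The proof uses one operation, the replacement of half of a top-dimensional sphere by another hemisphere. This yields the apartments, the Weyl group, the building axioms and the sphere factor. The argument applies to arbitrary convex subsets.

## 1. Introduction

We identify a spherical building with its metric realization, in which apartments are round unit spheres. A subset is *convex* if it contains the segment between any two of its points at distance less than $\pi$. Points at distance $\pi$ are *antipodes*.

**Theorem.** *Let $X$ be a spherical building, not necessarily thick. Let $A\subseteq X$ be a nonempty convex subset such that every point of $A$ has an antipode in $A$. Then $A$ is isometric to a spherical join*
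$$Z*\mathbb S^0*\cdots*\mathbb S^0,$$
*where $Z$ is a thick spherical building.*

Here $Z$ may be empty (of rank $0$), and there may be no factors $\mathbb S^0$.

This contains the main theorem of Kramer [K, Theorem 3.8]. There $A$ is a convex subcomplex of a subdivision of $X$ that is *completely reducible*: every simplex of $A$ has an opposite in $A$. Every point of such an $A$ has an antipode in $A$.

### Previous proofs

- Balser and Lytchak [BL, Theorem 1.1] treat a class of spaces that includes the closed convex subsets of buildings. They reduce the problem to Lytchak's metric recognition theorem for buildings [L, Proposition 4.5].
- Leeb and Ramos-Cuevas [LR, Propositions 2.13 and 2.14] treat subcomplexes of $X$. They show that any two points lie in a top-dimensional sphere, and they construct a building structure whose Weyl group is induced from that of $X$. This building need not be thick. To obtain the theorem, one then applies the thick reduction theorem of Scharlau [Sch] (see also [KL, §3.7] and [C]), which is the case $A=X$.
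- Kramer [K] first extends geodesics to put any two simplices in a top-dimensional sphere. Using this, he performs surgery on these spheres and obtains a reflection group on each. He then identifies the Weyl chambers with classes of simplices connected across thin panels, and compares the Coxeter structures of overlapping spheres.

### What is new

The contribution is the proof. We observe that the surgery follows from convexity alone (Lemma 1), so it is available as soon as $A$ contains a single top-dimensional sphere. We regard it as a map between spheres, called a *switch*, and prove two facts:

- Switches preserve walls (Lemma 2).
- Switches lead from one sphere to every other, while fixing prescribed common points (Lemma 3).

The induction in Lemma 3 replaces the separate arguments for the existence of apartments, for their compatibility, and for the common sphere factor. The resulting building is thick by construction. We use no recognition theorem, thick reduction theorem, geodesic extension, links or thin classes. We also never use the Weyl group of $X$.

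The configuration of three hemispheres is classical and underlies thick reduction. Lemma 1 corresponds to [K, Lemmas 3.3 and 3.4]. Changing an apartment one half at a time is also a familiar device in building theory; compare the exchange condition and the sundial configuration in [BS]. Here we use it to construct the whole building. The term *Levi sphere* is Serre's [Se].

## 2. Preliminaries

Simplices and hemispheres are closed. An *equator* is a great sphere of codimension one.

Recall [AB, Definition 4.1] that a *spherical building* is a simplicial complex covered by subcomplexes, called apartments, such that:

- **(B0)** Each apartment is a spherical Coxeter complex.
- **(B1)** Any two simplices lie in a common apartment.
- **(B2)** If two apartments both contain simplices $\sigma$ and $\tau$, some isomorphism between them fixes $\sigma$ and $\tau$ pointwise.

It is *thick* if every simplex of codimension one lies in at least three chambers.

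We use two textbook facts.

**(M)** Apartments are isometrically embedded, and points at distance less than $\pi$ are joined by a unique segment [BH, II.10A.4]. In particular, apartments are convex, and the convex hull of a set can be computed in any apartment containing it.

**(R)** Let $\mathcal H$ be a finite set of equators of a sphere $S$, invariant under the reflection in each of its members. Let $O=\bigcap\mathcal H$, with $O=S$ if $\mathcal H$ is empty. Write $S=O^\perp*O$. Then $\mathcal H$ cuts $O^\perp$ into a spherical Coxeter complex with its standard metric [H, §§1.2, 1.14, 1.15].

A convex subset of a round sphere is the intersection of the sphere with a convex cone. Its *span* is the smallest great sphere containing it. Its dimension is that of its span, and its interior is taken in its span.

Let $m$ be the largest dimension of $A\cap\Sigma$, where $\Sigma$ ranges over the apartments of $X$. If $m=0$, then $A$ consists of at least two pairwise antipodal points, so it is $\mathbb S^0$ or a thick building of rank one. From now on $m\ge1$.

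- A *slice* is an $m$-dimensional set of the form $A\cap\Sigma$.
- A *Levi sphere* is a slice that equals its span.
- A *cell* is a set $A\cap\sigma$, where $\sigma$ is a simplex of $X$. Cells of dimension $m$ are *tiles*, and cells of dimension $m-1$ are *panels*.

The cells contained in a slice $K=A\cap\Sigma$ are its intersections with the simplices of $\Sigma$, and these simplices are cut out by finitely many equators. So $K$ is a convex set with nonempty interior in an $m$-sphere, cut into cells by finitely many equators. This gives (C1) and (C2) below. Property (C3) holds because apartments are convex subcomplexes, and (C4) follows from (B1) and (C1).

- **(C1)** A slice is a finite union of tiles, and each panel lies in at most two of them. Any two of them are joined by a chain of tiles of the slice in which consecutive tiles share a panel (follow a generic segment).
- **(C2)** In a Levi sphere, the antipodal image of a tile is a tile. Each of its panels lies in exactly two of its tiles, one on each side of the span of the panel.
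- **(C3)** An intersection of slices is convex and is a finite union of cells.
- **(C4)** A tile and any cell lie in a common slice. Hence every point of $A$ lies in a tile, and any two points of $A$ lie in a slice.

*There is at least one Levi sphere.* Take an interior point $x$ of a tile, and a slice containing this tile and an antipode of $x$. The cone over this slice is convex and contains $-x$ and a neighbourhood of $x$ in its linear span. It therefore equals its linear span.

## 3. Switches

A *tripod* consists of three $m$-dimensional hemispheres $D_1,D_2,D_3$ with a common boundary $H$, any two of which are the two halves of a Levi sphere. We call $H$ a *wall* of each of these three spheres. For $\{i,j,k\}=\{1,2,3\}$, the isometry
$$D_i\cup D_j\longrightarrow D_i\cup D_k$$
that fixes $D_i$ pointwise is a *switch*. Its fixed set is exactly $D_i$, and its inverse is a switch.

**Lemma 1.** *Let $p$ be a panel of a Levi sphere $S$. Let $H$ be its span in $S$, and let $D_1,D_2\subseteq S$ be the hemispheres bounded by $H$. Suppose that $p$ lies in a tile $b\not\subseteq S$. Then there is a tripod $D_1,D_2,D_3$ with $b\subseteq D_3$.*

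*Proof.* Choose $z\in b\setminus S$. Let $a_2\subseteq D_2$ be the tile containing $p$, and let $-a_2$ be its antipodal image in $S$. The convex hull of $p\cup(-a_2)$ contains $p$ and $-p$, hence $H$, and therefore equals $D_1$.

By (C4), some slice contains $b$ and $-a_2$. This slice is a convex subset of an $m$-sphere, and it contains the hemisphere $D_1$ and the point $z\notin D_1$. So it is the whole $m$-sphere. Its other half $D_3$ is the convex hull of $H\cup\{z\}$.

This description of $D_3$ is symmetric in the indices $1$ and $2$. Exchanging them shows that $D_2\cup D_3$ is also a Levi sphere containing $b$. Finally, $b$ lies in the intersection of these two spheres, which is $D_3$. ∎

**Lemma 2.** *A switch $f\colon S\to S'$ maps the walls of $S$ bijectively onto the walls of $S'$. The set of walls of a Levi sphere is finite and is invariant under the reflection in each wall.*

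*Proof.* The wall and the hemispheres of a tripod are intersections of Levi spheres, so (C3) applies to them. In particular, a Levi sphere has only finitely many walls. By (C2), a panel in a wall lies in at least three tiles, one in each hemisphere of the tripod.

Let $D$ be the hemisphere fixed by $f$, and let $H$ be any wall of $S$. The set $H\cap D$ is a finite union of cells and contains at least half of $H$. So it contains a panel $p$. Since $p$ lies in three tiles, it lies in a tile not contained in $S'$. By Lemma 1, the span of $p$ in $S'$ is a wall of $S'$. This span is $f(H)$, because $f$ fixes $p$. The same argument applies to $f^{-1}$, which proves the first assertion.

Given a tripod, the composite of the three switches
$$D_1\cup D_2\;\to\;D_1\cup D_3\;\to\;D_2\cup D_3\;\to\;D_2\cup D_1$$
fixes its wall pointwise and exchanges $D_1$ with $D_2$. So this composite is the reflection in that wall, and it preserves the set of walls by the first assertion. ∎

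**Lemma 3.** *Let $S$ be a Levi sphere, $K$ a slice, and $F\subseteq S\cap K$ a set of at most two points, possibly empty. Then a finite sequence of switches, each fixing $F$ pointwise, leads from $S$ to a Levi sphere containing $K$.*

*Proof.* Suppose first that $S$ and $K$ share a tile. We use induction on the number of tiles of $K$ not contained in $S$. If there are none, then $K\subseteq S$. Otherwise (C1) gives tiles $a\subseteq S$ and $b\not\subseteq S$ of $K$ with a common panel $p$. Take the tripod of Lemma 1, numbered so that $a\subseteq D_1$.

We claim that $S\cap K\subseteq D_1$. If not, the convex set $S\cap K$ contains $p$ and an interior point of $D_2$. It then meets the interior of the tile $a_2\subseteq D_2$ containing $p$, and so contains $a_2$ by (C3). Thus $p$ lies in three tiles $a,a_2,b$ of $K$, contrary to (C1).

Hence the switch $S\to D_1\cup D_3$ fixes $S\cap K$, and in particular $F$. The new sphere contains both $S\cap K$ and $b$, so the induction hypothesis applies to it.

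In general, choose tiles $a\subseteq S$ and $b\subseteq K$ with $F\subseteq a\cup b$, and a slice $K'$ containing both. The first case, applied to $S$ and $K'$, leads to a Levi sphere containing $F$ and $b$. Now apply the first case to this sphere and $K$. ∎

## 4. Proof of the theorem

Since a Levi sphere exists, Lemma 3 and (C4) show that:

> **(1)** Any two points of $A$ lie in a Levi sphere, and any two Levi spheres are connected by a sequence of switches.

For a Levi sphere $S$, let $O_S$ be the intersection of its walls, and write $S=Z_S*O_S$ with $Z_S=O_S^\perp$. By Lemma 2 and (R), the walls cut $Z_S$ into a Coxeter complex. Moreover, a switch $S\to S'$ maps $O_S$ onto $O_{S'}$ and restricts to an isomorphism $Z_S\to Z_{S'}$. The fixed set of a switch is a hemisphere bounded by a wall. Therefore:

> **(2)** A switch defined on $S$ fixes $O_S$ pointwise. If it fixes $x\in Z_S$, it fixes pointwise the smallest simplex of $Z_S$ containing $x$.

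**The join.** By (1) and (2), the sphere $O=O_S$ does not depend on $S$. Put
$$Z=\{z\in A: d(z,o)=\pi/2\text{ for all }o\in O\},$$
so that $Z\cap S=Z_S$ for every Levi sphere $S$. The inclusions of $Z$ and $O$ extend along the unique segments $[z,o]$ to a map $Z*O\to A$. For each $S$, it restricts to an isometry $Z_S*O\to S$. By (1), any two points of $Z*O$ lie in some $Z_S*O$, and the Levi spheres cover $A$. So the map is an isometry onto $A$. The round sphere $O$ is a join of copies of $\mathbb S^0$.

**The building axioms.** Let $x,y\in Z_S\cap Z_{S'}$. Apply Lemma 3 with $K=S'$ and $F=\{x,y\}$. By (2), we obtain an isomorphism $Z_S\to Z_{S'}$ that fixes pointwise the smallest simplex containing $x$ and the smallest simplex containing $y$.

Taking $x=y$ shows that $Z_S\cap Z_{S'}$ is a common subcomplex of $Z_S$ and $Z_{S'}$. Applying (1) to interior points then shows that any two simplices of these complexes lie in a single $Z_S$. So the $Z_S$ together form a simplicial complex on $Z$ satisfying (B0) and (B1). The isomorphisms just constructed give (B2). The metric on $Z$ is the standard one, because it is standard on each apartment $Z_S$.

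**Thickness.** A simplex $\tau$ of codimension one in $Z$ lies in a wall $H$, which belongs to a tripod $D_1,D_2,D_3$. In each of the three apartments $Z\cap(D_i\cup D_j)$, there is a chamber containing $\tau$ on each side of $H$. So each $D_i$ contains a chamber that contains $\tau$ and does not lie in $H$. These three chambers are distinct, and $Z$ is thick. ∎

**Remark.** The hypothesis on antipodes was used only to find one Levi sphere. The proof therefore also recovers the known criterion that a convex subcomplex containing one pair of opposite top-dimensional simplices is completely reducible [Se; K, Proposition 2.3; LR, Proposition 2.14].
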